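\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\imp}{\operatorname{imp}}

\begin{document}

\title{A $7/4$ Bound on Channel Assignment for Planar Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In channel assignment, each vertex of an interference graph must receive a prescribed number of channels, and adjacent vertices must receive disjoint sets. The largest total demand $\omega$ of a clique is a lower bound on the bandwidth. For planar graphs, Gerke and McDiarmid showed in 2001 that the worst asymptotic ratio between the bandwidth and $\omega$, called the imperfection ratio, lies between $3/2$ and $11/6$. This paper lowers the upper bound to $7/4$: every planar graph, with arbitrary demands, can be served with $21\lceil\omega/12\rceil$ channels. The spectrum is divided into reuse-4 and reuse-3 layers, and a vertex enters a layer when its demand reaches a threshold that depends on its class in a fixed four-coloring. The ratio falls to $12/7$ when no demand exceeds $\omega/2$, and to $3/2$ when no demand exceeds $13\omega/32$. We also show that $7/4$ is optimal among layered plans of this kind, and that the clique relaxation of the weighted stable set problem has integrality gap at most $7/4$ on planar graphs. We do not determine whether the ratio $3/2$ suffices for all demands.
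\end{abstract}

\section{Introduction}
Traffic in a cellular network varies from cell to cell, so different cells need different numbers of channels. Cells that share a border interfere and must use different channels. A group of mutually adjacent cells therefore needs as many channels as its total demand. The largest such total, the weighted clique number $\omega$, can be read off from local information, and it is natural to ask how far the true bandwidth requirement can exceed it.

This question has been studied most for the hexagonal grid. An irregular layout, such as the Voronoi diagram of an arbitrary set of base stations, has no lattice structure, but its adjacency graph is still planar. In this paper we assume planarity and nothing else about the layout.

\subsection{Reuse Partitioning}
Dividing the spectrum into bands with different reuse factors is a classical idea \cite{Halpern}. Two reuse factors are available in a planar network.

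\subsubsection{Reuse-4} By the Four Color Theorem \cite{AH,RSST}, every planar graph has a proper coloring with four colors. Four channels thus provide one channel to every cell.

\subsubsection{Reuse-3} By Gr\"otzsch's theorem \cite{Grotzsch}, every triangle-free planar graph has a proper coloring with three colors. Three channels thus provide one channel to every member of a set of cells, as long as no three of them are mutually adjacent.

Reuse-3 is cheaper, so the goal is to serve as much of the demand as possible on triangle-free sets. These two coloring theorems are the only outside results used in our bandwidth bounds.

\subsection{Related Work and Contributions}
For the hexagonal grid, McDiarmid and Reed \cite{MR} and Narayanan and Shende \cite{NS} showed that $\frac43\omega+O(1)$ channels suffice; see also the preprint \cite{Zerovnik}. Gerke and McDiarmid \cite{GM} introduced the imperfection ratio $\imp(G)$, the worst asymptotic ratio of bandwidth to $\omega$ on a graph $G$. It equals $1$ exactly for perfect graphs. It is also the dilation ratio between the stable set polytope and its clique relaxation \cite{GM,KW}.

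For planar graphs, Gerke and McDiarmid proved $\imp(G)\le 11/6$. For triangle-free planar graphs they proved the best possible bound $3/2$. They left open whether $3/2$ holds for all planar graphs \cite{GM,McD}. To our knowledge, the bound $11/6$ has not been improved since.

Our main result is that $\imp(G)\le 7/4$ for every planar graph, together with an explicit integer version. The general approach of slicing the demand into levels and combining the two coloring theorems comes from the earlier bound \cite{GM}. We also use the familiar fact that any two classes of a four-coloring together meet every triangle (see, e.g., \cite{Bose}). The new step is to give the four classes \emph{unequal} demand thresholds and to rotate these thresholds among the classes. Cells with demand below $\omega/3$ can then be served in part at reuse-3, which is impossible with a common threshold.

The same step gives stronger bounds when the peak demand is limited, and in one range it reaches the ratio $3/2$. For unrestricted demands we fall short of $3/2$, and we prove that no plan of the kind considered here can go below $7/4$. The next section defines these plans.

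\section{\label{sec:model}System Model}
The network is a finite simple planar graph $G=(V,E)$ with demands $w:V\to\{1,2,\dots\}$. Vertices without demand are deleted. An \emph{assignment} gives each vertex $v$ a set of at least $w(v)$ channels, with disjoint sets for adjacent vertices. Surplus channels can always be discarded. Let $\chi(G,w)$ be the least number of channels in an assignment, and put
\begin{equation}
\omega=\omega(G,w)=\max_{K\text{ a clique}}\ \sum_{v\in K}w(v),\qquad M=\max_{v\in V}w(v).
\end{equation}
The imperfection ratio is
\begin{equation}
\label{eq:imp}
\imp(G)=\sup_{w\ne0}\ \lim_{t\to\infty}\frac{\chi(G,tw)}{t\,\omega(G,w)},
\end{equation}
where $w$ ranges over nonnegative integer demand vectors.

Fix an integer $W\ge\omega$ and a proper coloring $\varphi:V\to\{1,2,3,4\}$. We call $\varphi(v)$ the \emph{class} of $v$, and $(\varphi(v),w(v))$ its \emph{type}. The set of types is $\mathcal T=\{1,2,3,4\}\times\{1,\dots,W\}$. Two types $(c,d)$ and $(c',d')$ \emph{conflict} if $c\ne c'$ and $d+d'\le W$. Adjacent vertices always have conflicting types.

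A \emph{layer} consists of a width $r\in\{3,4\}$ and a set $A\subseteq\mathcal T$ of admitted types. When $r=3$ we require that
\begin{equation}
\label{eq:admissible}
d_1+d_2+d_3>W\quad\text{for all }(c_1,d_1),(c_2,d_2),(c_3,d_3)\in A\text{ with }c_1,c_2,c_3\text{ distinct}.
\end{equation}
An admitted type is \emph{free} if it conflicts with no admitted type. The \emph{credit} of a type in the layer is $r$ if it is free, $1$ if it is admitted but not free, and $0$ if it is not admitted.

A \emph{plan} is a finite list of layers. Its \emph{bandwidth} is the sum of their widths. It \emph{serves} the type $(c,d)$ if the total credit of that type is at least $d$. Note that a plan is defined without reference to $G$.

Our constructions use only \emph{threshold layers}. The layer with thresholds $(t_1,t_2,t_3,t_4)$ admits $(c,d)$ when $d\ge t_c$. For such a layer we use two immediate facts.
\begin{itemize}
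\item[(T1)] Condition \eqref{eq:admissible} holds if the three smallest thresholds sum to more than $W$.
\item[(T2)] An admitted type $(c,d)$ is free if $d+\min_j t_j>W$.
\end{itemize}

\section{\label{sec:bandwidth}Required Bandwidth}
This section gives the upper bounds on $\chi(G,w)$. We first show that the credits of a plan can be realized on any planar graph.

\begin{theorem}[Realization of a plan]
\label{thm:plan}
Let $G$ be planar and $\omega\le W$. If a plan of bandwidth $B$ serves the type of every vertex, then $\chi(G,w)\le B$.
\end{theorem}

\begin{IEEEproof}
Reserve a separate set of $r$ channels for each layer of width $r$. Let $H$ be the subgraph of $G$ induced by the vertices whose types are admitted to the layer. If $r=4$, then $\varphi$ is a proper $r$-coloring of $H$. If $r=3$, then $H$ is triangle-free by \eqref{eq:admissible}, because the vertices of a triangle have distinct classes and total demand at most $W$. In that case Gr\"otzsch's theorem gives a proper $r$-coloring of $H$.

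Give each isolated vertex of $H$ all $r$ channels, and give each other vertex of $H$ the channel of its color. Adjacent vertices receive disjoint sets. A vertex of free type is isolated in $H$, so every vertex receives at least its credit. Summing over the layers proves the claim.
\end{IEEEproof}

The three-colorings in this proof need not be related to $\varphi$ or to each other. In a reuse-3 layer, $\varphi$ only determines which vertices take part.

\subsection{Arbitrary Demands}
The first bound places no restriction on how the demand is distributed.

\begin{theorem}[Arbitrary demands]
\label{thm:main}
For every integer $m\ge1$ and $W=12m$, there is a plan of bandwidth $21m$ that serves all types. Consequently, every planar graph $G$ and demand vector $w$ satisfy
\[
\chi(G,w)\le 21\left\lceil\frac{\omega}{12}\right\rceil ,\qquad\text{and}\qquad \imp(G)\le\frac74 .
\]
\end{theorem}

\begin{IEEEproof}
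See Appendix \ref{app:main}.
\end{IEEEproof}

The plan spends $12m$ channels at reuse-4 and $9m$ at reuse-3. Two thirds of its reuse-3 layers come in pairs. In one layer of a pair, classes $1$ and $2$ have a threshold of at most $W/3$, and classes $3$ and $4$ have a threshold high enough to exclude triangles. In the other layer the roles are exchanged. A vertex whose demand lies between the two thresholds is thus served once by the pair, whatever its class.

\subsection{Limited Peak Demand}
The remaining reuse-3 layers of Theorem \ref{thm:main} have a common threshold, which makes the types with demand just above $W/2$ free. If there are no such demands, every reuse-3 layer can have unequal thresholds, and the bandwidth decreases.

\begin{theorem}[Limited peak demand]
\label{thm:peak}
If $G$ is planar and $M\le\omega/2$, then
\[
\chi(G,w)\le\frac{4\omega+16M}{7}+16 .
\]
In particular, $\chi(G,w)\le\frac{12}{7}\omega+16$. If moreover $M\le\frac{13}{32}\omega$, then $\chi(G,w)\le\frac32\omega+16$.
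\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:peak}.
\end{IEEEproof}

\section{\label{sec:discussion}Discussion of the Bounds}
We now work through the smallest case of Theorem \ref{thm:main}, compare it with the use of common thresholds, and consider how much room for improvement remains.

\subsection{Special Case: $W=12$}
For $m=1$ the plan has three reuse-4 layers that admit every type. It also has three reuse-3 layers, with thresholds $(4,4,5,5)$, $(5,5,4,4)$ and $(6,6,6,6)$. A triangle in any of the reuse-3 layers would have demand at least $13$. The following credits are guaranteed in every class.
\[
\begin{array}{l|c|ccccc}
\text{Layers}&\text{Channels}&d\le3&d=4&d=5&d=6&d=7,8\quad d\ge9\\ \hline
\text{Three reuse-4 layers}&12&3&3&3&3&3\qquad\quad\ \ 3\\
(4,4,5,5)\text{ and }(5,5,4,4)&6&0&1&2&2&2\qquad\quad\ \ 6\\
(6,6,6,6)&3&0&0&0&1&3\qquad\quad\ \ 3\\ \hline
\text{Total}&21&3&4&5&6&8\qquad\quad 12
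\end{array}
\]

\subsection{Comparison with Common Thresholds}
Let $W=12m$. The ratio $11/6$ is obtained from the layers with thresholds $(j,j,j,j)$ for $1\le j\le6m$, taking width $4$ for $j\le4m$ and width $3$ otherwise. This plan has bandwidth $22m$.

No plan that ignores the classes can do better. In each of its layers, the demands $4m$ and $6m$ have credit at most $1$. A layer that admits the demand $4m$ has width $4$, by \eqref{eq:admissible}. There are therefore at least $6m$ layers, at least $4m$ of which have width $4$, and the bandwidth is at least $22m$. The dependence on $\varphi$ is thus necessary for the improvement.

\subsection{Lower Bounds}
There are triangle-free planar graphs with arbitrarily many vertices $n$ and no stable set larger than $(n+1)/3$ \cite{Jones,DSV}. With the same demand $t$ at every vertex, such a graph has $\omega=2t$ and needs at least $3tn/(n+1)$ channels. This is the known lower bound of $3/2$ \cite{GM}. Together with Theorem \ref{thm:main}, it gives
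\begin{equation}
\frac32\le\sup_{G\text{ planar}}\imp(G)\le\frac74 .
\end{equation}

Within the plans of Section \ref{sec:model} there is no such gap, even if layers may admit arbitrary sets of types.

\begin{theorem}[Optimality among plans]
\label{thm:lower}
For $W=12m$, every plan that serves all types has bandwidth at least $21m$.
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:lower}.
\end{IEEEproof}

Theorem \ref{thm:lower} limits the method and is not a lower bound on $\chi(G,w)$. Its proof uses only the demands $W/3$, $W/2$ and $2W/3$, which makes networks with these three demands a natural next case to study.

\section{\label{sec:rate}Rates and Scheduling}
Channels can equally be regarded as time slots. This section restates Theorem \ref{thm:main} as a guarantee on rates and then considers the cost of computing an assignment.

\subsection{Achievable Rates}
Suppose that vertex $v$ asks to be active for a fraction $x_v$ of the time. The active vertices must always form a stable set, so a necessary condition is
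\begin{equation}
\label{eq:clique}
x\ge0,\qquad\sum_{v\in K}x_v\le1\quad\text{for every clique }K.
\end{equation}

\begin{theorem}[Achievable rates]
\label{thm:rate}
If $G$ is planar and $x$ satisfies \eqref{eq:clique}, then there is a random stable set $S$ with $\mathbb P(v\in S)=\frac47x_v$ for every $v$. Hence, for any nonnegative weights $a_v$, some stable set has weight at least $\frac47\sum_v a_vx_v$.
\end{theorem}

\begin{IEEEproof}
Suppose first that $x$ is rational, and choose $m$ so that $w=12mx$ is integral. Then $\omega\le12m$. By Theorem \ref{thm:main}, there is an assignment from $21m$ channels in which each $v$ has exactly $w(v)$ channels. Let $S$ be the set of vertices using a uniformly random channel. Then $S$ is stable and $\mathbb P(v\in S)=w(v)/(21m)=\frac47x_v$.

The polytope \eqref{eq:clique} has rational vertices, so the general case follows by taking mixtures. The last assertion follows by computing the expected weight of $S$.
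\end{IEEEproof}

\subsection{Computing the Assignment}
The reuse-3 layers in Appendix \ref{app:main} form three families indexed by $i$. Within a family, the admission of each vertex changes at most once as $i$ increases. If $G$ has $n$ vertices, each family therefore splits into at most $n+1$ runs of layers that admit the same vertices.

The construction thus needs one four-coloring and at most $3(n+1)$ three-colorings. A four-coloring can be found in quadratic time \cite{RSST}, and a three-coloring of a triangle-free planar graph in linear time \cite{DKT}. If channel sets are stored as unions of intervals, the assignment takes $O(n^2)$ arithmetic operations, however large the demands are.

\section{Conclusion}
Letting the admission thresholds depend on a four-coloring lowers the upper bound on the imperfection ratio of planar graphs from $11/6$ to $7/4$. It also gives the ratio $12/7$ when no demand exceeds half the weighted clique number. Whether $3/2$ is the correct value for arbitrary demands remains open. By Theorem \ref{thm:lower}, any further reduction of the general bound must go beyond the layered plans studied here.

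\appendices
\section{\label{app:main}Proof of Theorem \ref{thm:main}}
Let $W=12m$. For $1\le i\le m$, put
\[
s_i=4m-i+1,\qquad h_i=4m+2i-1,\qquad g_i=4m+2i .
\]
The plan consists of the following threshold layers.
\begin{enumerate}
\item There are $3m$ layers of width $4$ with thresholds $(1,1,1,1)$.
\item For each $i$ there is a pair of layers of width $3$, with thresholds $(s_i,s_i,h_i,h_i)$ and $(h_i,h_i,s_i,s_i)$.
\item For each $i$ there is one layer of width $3$ with thresholds $(g_i,g_i,g_i,g_i)$.
\end{enumerate}
We have $s_i<h_i$, $2s_i+h_i=12m+1$ and $3g_i>12m$. By (T1), all the layers of width $3$ satisfy \eqref{eq:admissible}. The bandwidth is $12m+6m+3m=21m$.

Fix a type $(c,d)$ with $1\le d\le12m$. The layers of width $4$ give it credit at least $3m$.

In the $i$th pair, class $c$ has threshold $s_i$ in one layer and $h_i$ in the other. If $d\ge8m+i$, then $d\ge h_i$ and $d+s_i>12m$, so by (T2) the type is free in both layers. Its credit from the pair is therefore at least
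\[
\mathbf 1(d\ge s_i)+\mathbf 1(d\ge h_i)+4\cdot\mathbf 1(d\ge8m+i).
\]

Next consider the layer with common threshold $g_i$. If $d\ge8m-2i+1$, then $d>6m\ge g_i$ and $d+g_i>12m$, so the type is admitted and free. Its credit from this layer is therefore at least
\[
\mathbf 1(d\ge g_i)+2\cdot\mathbf 1(d\ge8m-2i+1).
\]

We now sum over $i$, writing $y^+=\max\{y,0\}$. The numbers $s_i$, $h_i$ and $g_i$ together list each of the integers $3m+1,\dots,6m$ exactly once. Hence
\begin{equation}
\label{eq:low}
3m+\sum_{i=1}^m\bigl[\mathbf 1(d\ge s_i)+\mathbf 1(d\ge h_i)+\mathbf 1(d\ge g_i)\bigr]\ge\min\{d,6m\}.
\end{equation}
The numbers $8m-2i+1$ are $6m+1,6m+3,\dots,8m-1$. Hence
\begin{equation}
\label{eq:mid}
2\sum_{i=1}^m\mathbf 1(d\ge8m-2i+1)\ge\min\{(d-6m)^+,2m\}.
\end{equation}
Finally,
\begin{equation}
\label{eq:high}
4\sum_{i=1}^m\mathbf 1(d\ge8m+i)=4\min\{(d-8m)^+,m\}\ge\min\{(d-8m)^+,4m\}.
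\end{equation}
Since $d\le12m$, the right-hand sides of \eqref{eq:low}--\eqref{eq:high} add up to $d$. The plan thus serves every type.

Taking $m=\lceil\omega/12\rceil$ and applying Theorem \ref{thm:plan} gives $\chi(G,w)\le21\lceil\omega/12\rceil$. Applying this bound to $tw$ and letting $t\to\infty$ in \eqref{eq:imp} gives $\imp(G)\le7/4$.

\section{\label{app:peak}Proof of Theorem \ref{thm:peak}}
If $M\le\omega/3$, then reuse-4 alone gives $\chi(G,w)\le4M\le(4\omega+16M)/7$. Assume therefore that $\omega/3<M\le\omega/2$. Set $W=\omega$ and
\[
u=\left\lceil\frac{4\omega-5M}{7}\right\rceil,\qquad k=\left\lceil\frac{3M-\omega}{7}\right\rceil .
\]
These are positive integers, and they satisfy
\begin{equation}
\label{eq:uk}
3u+5k\ge\omega,\qquad u+4k\ge M,\qquad 4u+12k\le\frac{4\omega+16M}{7}+16 .
\end{equation}

For $1\le i\le k$, put
\[
a_i=u+i,\qquad b_i=u+k+i,\qquad e_i=u+4k-2i+1 .
\]
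Take $u$ layers of width $4$ that admit every type. For each $i$, take four layers of width $3$ whose thresholds are the four cyclic shifts of $(a_i,b_i,e_i,e_i)$. We have $a_i<b_i<e_i$ and
\[
a_i+b_i+e_i=3u+5k+1>W,
\]
so these layers satisfy \eqref{eq:admissible} by (T1). The bandwidth is $4u+12k$.

Over the four shifts, each class has threshold $a_i$ once, $b_i$ once and $e_i$ twice. A type $(c,d)$ therefore has total credit at least
\begin{equation}
\label{eq:peakcredit}
u+\sum_{i=1}^k\bigl[\mathbf 1(d\ge a_i)+\mathbf 1(d\ge b_i)\bigr]+2\sum_{i=1}^k\mathbf 1(d\ge e_i).
\end{equation}
The numbers $a_i$ and $b_i$ list $u+1,\dots,u+2k$, so the first two terms add up to at least $\min\{d,u+2k\}$. The numbers $e_i$ are $u+2k+1,u+2k+3,\dots,u+4k-1$, so the last term is at least $\min\{(d-u-2k)^+,2k\}$. Thus \eqref{eq:peakcredit} is at least $\min\{d,u+4k\}$, which equals $d$ whenever $d\le M$.

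Theorem \ref{thm:plan} and \eqref{eq:uk} now give the stated bound. The two special cases follow by substituting $M\le\omega/2$ and $M\le13\omega/32$.

\section{\label{app:lower}Proof of Theorem \ref{thm:lower}}
Call a type \emph{light}, \emph{medium} or \emph{heavy} if its demand is $4m$, $6m$ or $8m$. Give these types the prices $4$, $3$ and $1$, respectively, and give all other types price $0$. Define the \emph{value} of a layer as the sum, over all types, of price times credit. A plan that serves all types has total value at least
\[
4\,(4\cdot4m+3\cdot6m+1\cdot8m)=168m .
\]
It therefore suffices to show that a layer of width $r$ has value at most $8r$.

Removing the types of price $0$ from a layer preserves \eqref{eq:admissible} and cannot lower the value. We may thus assume that only the twelve priced types are admitted. Among these, two types of different classes conflict exactly when one of them is light or both are medium. Let $\ell$ be the number of admitted light types.

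\emph{Case $\ell=0$.} The heavy types contribute at most $4r$. If at most one medium type is admitted, the medium types contribute at most $3r$. Otherwise none of them is free, and they contribute at most $12\le4r$. The value is at most $8r$.

\emph{Case $\ell=1$.} Let $c$ be the class of the admitted light type. If every admitted type has class $c$, the value is at most $(4+3+1)r=8r$. Otherwise the light type is not free, and neither is any admitted type outside class $c$. The light type and the heavy types then contribute at most $4+3+r$ in total. As in the previous case, the medium types contribute at most $4r$. The value is at most $7+5r\le8r$, since $r\ge3$.

\emph{Case $\ell\ge2$.} Every admitted type conflicts with an admitted light type of another class, so no type is free. The value is at most $4\ell+12+4$. If $r=4$, this is at most $32$. If $r=3$, then \eqref{eq:admissible} forces $\ell=2$, and the value is at most $24$.

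In every case the value is at most $8r$. The bandwidth is therefore at least $168m/8=21m$.

\end{document}
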